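\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof that noise keeps a passive vector field continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}
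\maketitle

\begin{abstract}
A passive vector field advected by a bounded, H\"older continuous,
incompressible velocity may become unbounded at once. Flandoli, Maurelli and
Neklyudov showed that it stays continuous when a white noise is added to the
velocity. We give a short proof of their theorem, uniqueness included, which
assumes nothing from the theory of stochastic flows. One a priori estimate
produces a $C^1$ flow by compactness, path by path. One change of variables in
a closed two-form then gives existence and uniqueness together.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}
d\bB+\big((\bv\cdot\nabla)\bB-(\bB\cdot\nabla)\bv\big)\,dt
+\sigma\sum_{k=1}^{3}\partial_k\bB\circ dW^k=0,\qquad \dive\bB=0,
\label{spde}
\end{equation}
on $[0,T]\times\R^3$. It describes a field $\bB$, for instance a magnetic
field, carried by a fluid with velocity $\bv+\sigma\,d\bW/dt$. Here $\bv$ is
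deterministic and divergence-free, $\bW=(W^1,W^2,W^3)$ is a Brownian motion and
$\sigma\in\R$. Solutions are understood weakly, as in Definition
\ref{def:weak}. Our purpose is to give a simpler proof of the following theorem
of Flandoli, Maurelli and Neklyudov \cite{FMN}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$.

i) If $\sigma=0$, there are divergence-free fields
$\bv\in C_b^\alpha(\R^3;\R^3)$ and $\bB_0$, the latter smooth and bounded, for
which the solution is unbounded on $\{|x|\le1\}$ at every time $t>0$.

ii) If $\sigma\ne0$, then for all divergence-free
$\bv\in C([0,T];C_b^\alpha(\R^3;\R^3))$ and $\bB_0\in C(\R^3;\R^3)$, equation
\eqref{spde} has exactly one weak solution starting from $\bB_0$ whose paths
lie almost surely in $C([0,T]\times\R^3;\R^3)$.
\end{theorem}

The proof of (ii) in \cite{FMN} has two layers. The first is quoted from
Flandoli, Gubinelli and Priola \cite{FGP}: the characteristics form a flow of
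diffeomorphisms, and this flow, its inverse and their derivatives are stable in
$L^p(\Omega)$ under approximation of $\bv$. That theorem rests on Schauder
theory, on a conjugation to another SDE and on Kunita's theory of flows. The
second layer solves \eqref{spde} for smooth data, obtains existence from the
stability, and proves uniqueness separately, by regularizing both the solution
and the flow. Among later works, Bethencourt de Le\'on and Takao \cite{BT}
extend the method of characteristics to $k$-forms and more general noise, under
an integrability condition on the derivative of the drift. Flandoli and Olivera
\cite{FO} give a short uniqueness argument in a different class of solutions,
but do not obtain continuity.

The flow theorem contains much of the difficulty, so we do not quote it. We
shorten both layers.

\begin{itemize}
\item \emph{The flow.} We prove one estimate, for smooth drifts only
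(Proposition \ref{prop:estimate}). Fatou's lemma and the Arzel\`a--Ascoli
theorem turn it into a $C^1$ flow for almost every Brownian path.
Incompressibility makes this flow invertible, and invertibility makes it
adapted (Lemma \ref{lem:flow}). There is no conjugated SDE, no estimate of the
inverse flow and no stability estimate.

\item \emph{The equation.} In the frame moving with $\sigma\bW$, equation
\eqref{spde} says that a continuous two-form on space-time is closed.
Closedness is invariant under $C^1$ changes of variables, and in Lagrangian
variables it says that the field does not depend on time (Proposition
\ref{prop:cauchy}). Being an equivalence, this gives existence, uniqueness and
the divergence constraint at once. It also gives (i).
\end{itemize}

Besides It\^o calculus and classical ODE theory, we quote only Kolmogorov's
continuity criterion and Hadamard's global inversion theorem. Both are stated
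where they are used.

The ingredients have precedents; our contribution is the short route through
them. The auxiliary equation \eqref{pde} is that of \cite{FGP}, going back to
Zvonkin \cite{Z}, and identity \eqref{key} is the derivative of their
transformation. The moment estimates that follow it are in the manner of Kunita
\cite{K}. Uniform estimates for smooth drifts are combined with compactness, in
Sobolev spaces, in \cite{FF} and \cite{BFGM}. That a regular flow forces
uniqueness of individual trajectories is exploited in \cite{S} and \cite{ABS}.
The moving frame is used for scalar equations in \cite{FGP}, \cite{BFGM} and
\cite{GG}. The two-form is the electromagnetic field of ideal
magnetohydrodynamics, see \cite{H}. The closest precedent of Proposition
\ref{prop:cauchy} is the work of Bonicatto, Del Nin and Rindler \cite{BDR},
\cite{BD}, who prove uniqueness for the transport of normal currents by
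straightening a space-time current with the flow; see \cite{Bo} for vector
advection. They assume a Lipschitz velocity and use the decomposability bundle.
Here the velocity is rougher but the flow is $C^1$, and mollification suffices.

\subsection{Notations}

We write $|\cdot|$ for Euclidean and operator norms,
$(Df)_{ij}=\partial_jf^i$ for the derivative in space,
$(Df)^A=Df-(Df)^T$, $\langle f,g\rangle=\int f\cdot g\,dx$ and
$f_t=f(t,\cdot)$. The standard basis of $\R^3$ is $\be_1,\be_2,\be_3$. The
divergence of a continuous field is taken in distributions.

Let $\|f\|_0$ be the supremum norm, $[f]_\gamma$ the H\"older seminorm of order
$\gamma\in(0,1)$, and
$\|f\|_{k+\gamma}=\sum_{j\le k}\|D^jf\|_0+[D^kf]_\gamma$. The space
$C_b^\gamma$ is defined by $\|f\|_\gamma<\infty$. A further subscript $R$
restricts a norm to the ball $\{|x|\le R\}$. For functions of $(t,x)$, these
norms include a supremum over $t\in[0,T]$. We denote by $\cC^{k+\gamma}$ the
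Banach space of functions on $[0,T]\times\R^3$ which are jointly continuous
together with their space derivatives up to order $k$ and satisfy
$\|f\|_{k+\gamma}<\infty$. A function is \emph{regular} if it belongs to all
the spaces $\cC^{k+\gamma}$.

\section{The deterministic case: a field that blows up}

\subsection{Preliminaries on Cauchy's formula}

Let $O\subset\R^3$ be open and let $\bb,\bH\in C([0,T]\times O;\R^3)$. We say
that $\bH$ is \emph{advected by $\bb$} if, for all $t\in[0,T]$, we have
$\dive\bH_t=0$ and
\begin{equation}
\langle\bH_t,\varphi\rangle=\langle\bH_0,\varphi\rangle
+\int_0^t\langle(D\varphi)^A\bb_s,\bH_s\rangle\,ds
\qquad\text{for all }\varphi\in C_c^\infty(O;\R^3).
\label{detweak}
\end{equation}
This is the weak form of \eqref{spde} with velocity $\bb$ and no noise. As the
fields are continuous, it is equivalent to
\begin{equation}
\dive\bH=0,\qquad\partial_t\bH=\curl(\bb\times\bH)
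\qquad\text{in distributions on }(0,T)\times O.
\label{induction}
\end{equation}

\begin{definition}
An incompressible $C^1$ flow of $\bb$ on $O$ is a map
$Y\in C^1([0,T]\times O;O)$ with
\[
Y_0(x)=x,\qquad\partial_tY_t(x)=\bb(t,Y_t(x)),\qquad\det DY_t(x)=1,
\]
such that $\Theta(t,x)=(t,Y_t(x))$ is a homeomorphism of $[0,T]\times O$ onto
itself.
\end{definition}

By the inverse function theorem, $\Theta$ is then a $C^1$ diffeomorphism of
$(0,T)\times O$. No derivative of $\bb$ is assumed to exist.

\begin{proposition}\label{prop:cauchy}
Let $Y$ be an incompressible $C^1$ flow of $\bb$ on $O$, and let
$\bH\in C([0,T]\times O;\R^3)$ with $\dive\bH_0=0$. Then $\bH$ is advected by
$\bb$ if and only if
\begin{equation}
\bH(t,Y_t(x))=DY_t(x)\,\bH_0(x)\qquad\text{for all }(t,x)\in[0,T]\times O.
\label{cauchy}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1} (the two-form). On $(0,T)\times O$ put
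$\theta^i=dx^i-b^i\,dt$ and
\[
F(\bb,\bH)=\sum H^i\,\theta^j\wedge\theta^k
=\sum H^i\,dx^j\wedge dx^k+\sum(\bb\times\bH)^i\,dt\wedge dx^i,
\]
where the sums run over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. In
distributions,
\[
dF(\bb,\bH)=(\dive\bH)\,dx^1\wedge dx^2\wedge dx^3
+\sum\big(\partial_t\bH-\curl(\bb\times\bH)\big)^i\,dt\wedge dx^j\wedge dx^k .
\]
By \eqref{induction}, $\bH$ is advected by $\bb$ exactly when $F(\bb,\bH)$ is
closed.

\textbf{Step 2} (invariance). A continuous form $F$ is closed if and only if
$\Theta^*F$ is closed. Indeed, suppose $dF=0$, and let
$F_\epsilon,\Theta_\epsilon$ be mollifications of $F,\Theta$. On any relatively
compact open subset of $(0,T)\times O$, and for small $\epsilon$, the form
$\Theta_\epsilon^*F_\epsilon$ is well defined, smooth and closed. It converges
uniformly there to $\Theta^*F$, because a pull-back involves only first
derivatives of the map. So $\Theta^*F$ is closed. For the converse, use
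$\Theta^{-1}$.

\textbf{Step 3} (Lagrangian variables). Define the continuous field
$\bG=(DY)^{-1}(\bH\circ\Theta)$, so that $\bG_0=\bH_0$. The equation for $Y$
gives
\[
\Theta^*\theta^i=dY^i-(b^i\circ\Theta)\,dt=\sum_{l=1}^3\partial_lY^i\,dx^l .
\]
Hence, on two vectors of $\R\times\R^3$ with spatial parts $\xi,\eta$, the form
$\Theta^*F(\bb,\bH)$ takes the value
$\det(DY\bG,\,DY\xi,\,DY\eta)=\det(\bG,\xi,\eta)$. In other words,
\[
\Theta^*F(\bb,\bH)=F(0,\bG).
\]
By Steps 1 and 2, $\bH$ is advected by $\bb$ if and only if $\bG$ is advected
by the zero field. Since $\dive\bH_0=0$, the latter means that $\bG_t=\bH_0$
for all $t$, which is \eqref{cauchy}.
\end{proof}

\subsection{The example}

Shear flows are a standard source of loss of regularity, see \cite{BaT}, and
one of them can replace the vortex used in \cite{FMN}. Take
\[
\bv(x)=f(x_1)\,\be_2,\qquad f(s)=|s|^\alpha e^{-s^2},\qquad\bB_0=\be_1 .
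\]
Both fields are divergence-free and $\bv\in C_b^\alpha$. On $O=\{x_1\ne0\}$,
the map $Y_t(x)=x+tf(x_1)\be_2$ is an incompressible $C^1$ flow of $\bv$. By
Proposition \ref{prop:cauchy}, the only weak solution in $O$ that is continuous
on $[0,T]\times O$ and starts from $\bB_0$ is
\[
\bB(t,x)=\be_1+tf'(x_1)\,\be_2 .
\]
Since $f$ is absolutely continuous, $\bB$ is locally integrable and solves the
equation in distributions on the whole of $\R^3$: we have $\dive\bB=0$ and
$\curl(\bv\times\bB)=\curl(-f\be_3)=f'\be_2=\partial_t\bB$. Finally,
$|f'(s)|\sim\alpha|s|^{\alpha-1}$ as $s\to0$, so $\bB_t$ is essentially
unbounded on the unit ball for every $t>0$. This proves Theorem
\ref{thm:main}(i).

\section{The stochastic case: the field stays continuous}

From now on $\sigma\ne0$, and $(\mathcal F_t)$ is the completed filtration
generated by $\bW$. The characteristics of \eqref{spde} are the solutions of
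\begin{equation}
d\Phi_t(x)=\bv(t,\Phi_t(x))\,dt+\sigma\,d\bW_t,\qquad\Phi_0(x)=x.
\label{sde}
\end{equation}
In terms of $Y_t=\Phi_t-\sigma\bW_t$, this is an ordinary differential equation
for each path:
\begin{equation}
\partial_tY_t(x)=\bb(t,Y_t(x)),\quad Y_0(x)=x,
\qquad\text{where}\quad\bb(t,x)=\bv(t,x+\sigma\bW_t).
\label{ode}
\end{equation}

\subsection{Regular velocity fields}

Let $\bv$ be regular and divergence-free. Classical ODE theory applied to
\eqref{ode} shows that $\Phi$ is adapted and smooth in $x$, and that
$J=D\Phi=DY$ satisfies
\begin{equation}
\partial_tJ_t(x)=D\bv(t,\Phi_t(x))\,J_t(x),\qquad J_0=I,\qquad\det J_t=1.
\label{variation}
\end{equation}
In particular $|J|\le\exp(T\|D\bv\|_0)$. The noise gives a bound in which
$D\bv$ does not appear.

\begin{proposition}\label{prop:estimate}
Let $\bv$ be regular and divergence-free, with $\|\bv\|_\alpha\le M$. For every
$R>0$ there is a constant $C_R>0$, depending only on $R,\alpha,\sigma,T,M$,
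such that
\[
E\,\|J\|_{\alpha/4,R}\le C_R .
\]
\end{proposition}

\begin{proof}
Put $\beta=\alpha/2$. All constants below depend on $\bv$ only through $M$.

\textbf{Step 1} (an auxiliary function). Let $P_tf(x)=Ef(x+\sigma\bW_t)$ and
$\gamma\in(0,1)$. We have $\|P_tf\|_0\le\|f\|_0$. The derivatives of the
Gaussian kernel have zero integral, so by scaling
$\|D^jP_tf\|_0\le Ct^{(\gamma-j)/2}[f]_\gamma$ for $j=1,2,3$. The inequality
$[g]_{\gamma/2}\le2\|g\|_0^{1-\gamma/2}\|Dg\|_0^{\gamma/2}$, applied to
$g=D^2P_tf$, then gives
\[
\|P_tf\|_{2+\gamma/2}\le Ct^{\gamma/4-1}\|f\|_\gamma,\qquad0<t\le T.
\]
The singularity is integrable, and $P_t$ commutes with derivatives. So for
$\lambda>0$ the operator
$(S_\lambda f)_t=\int_t^Te^{-\lambda(s-t)}P_{s-t}f_s\,ds$ maps
$\cC^{k+\gamma}$ into $\cC^{k+2+\gamma/2}$, with norm at most
$C_{k,\gamma}\lambda^{-\gamma/4}$.

Consider the equation $\bu=S_\lambda(\bv+D\bu\,\bv)$ in $\cC^{2+\beta}$. Since
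$\|D\bu\,\bv\|_\alpha\le CM\|\bu\|_{2+\beta}$, we can fix
$\lambda=\lambda(\alpha,\sigma,T,M)$ so large that
$\bu\mapsto S_\lambda(D\bu\,\bv)$ has norm at most $1/2$ and
$\|S_\lambda\bv\|_{2+\beta}\le1/4$. The contraction principle gives a solution
with
\begin{equation}
\|\bu\|_{2+\beta}\le\tfrac12 .
\label{small}
\end{equation}
This solution is regular: if $\bu\in\cC^{k+1+\gamma}$, then
$\bv+D\bu\,\bv\in\cC^{k+\gamma}$, and so $\bu\in\cC^{k+2+\gamma/2}$.
Differentiating the fixed point equation in time, we find
\begin{equation}
\mathcal L\bu+\bv=\lambda\bu,\qquad
\mathcal L=\partial_t+\tfrac{\sigma^2}{2}\Delta+\bv\cdot\nabla .
\label{pde}
\end{equation}

\textbf{Step 2} (cancellation of $D\bv$). Let $Q=I+D\bu$. The space derivative
of \eqref{pde} is $\mathcal LQ+Q\,D\bv=\lambda D\bu$. By It\^o's formula and
\eqref{variation}, the drift of $Q(t,\Phi_t)J_t$ is
$(\mathcal LQ+Q\,D\bv)(t,\Phi_t)J_t$. Writing $W^0_t=t$, $A_0=\lambda D\bu$ and
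$A_k=\sigma\partial_kD\bu$ for $k=1,2,3$, we obtain
\begin{equation}
Q(t,\Phi_t(x))\,J_t(x)=Q(0,x)
+\sum_{k=0}^3\int_0^tA_k(s,\Phi_s(x))\,J_s(x)\,dW^k_s .
\label{key}
\end{equation}
By \eqref{small}, the coefficients satisfy
\begin{equation}
\|Q^{-1}\|_0\le2,\qquad\|Q\|_\beta+\sum_{k=0}^3\|A_k\|_\beta\le C.
\label{coeff}
\end{equation}

\textbf{Step 3} (moments). For $p\ge2$ write
$\|Z\|_{*p}=(E\sup_{t\le T}|Z_t|^p)^{1/p}$. Suppose that $Z$ and $\Gamma$ are
continuous adapted matrix processes, that $Z$ is bounded, and that
\begin{equation}
Q(t,\Phi_t(x))\,Z_t=\Gamma_t+\sum_{k=0}^3\int_0^tA_k(s,\Phi_s(x))\,Z_s\,dW^k_s .
\label{linear}
\end{equation}
By \eqref{coeff} and the Burkholder--Davis--Gundy inequality, the bounded
function $m(t)=E\sup_{s\le t}|Z_s|^p$ satisfies
$m(t)\le C_p\|\Gamma\|_{*p}^p+C_p\int_0^tm(s)\,ds$. Gronwall's lemma gives
\begin{equation}
\|Z\|_{*p}\le C_p\|\Gamma\|_{*p}.
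\label{gronwall}
\end{equation}
Apply this to \eqref{key}, and then integrate $J=D\Phi$ along the segment from
$y$ to $x$. For all $x,y\in\R^3$ and $p\ge2$ we get
\begin{equation}
\|J(x)\|_{*p}\le C_p,\qquad\|\Phi(x)-\Phi(y)\|_{*p}\le C_p|x-y| .
\label{moments}
\end{equation}

\textbf{Step 4} (increments). Write
$(\delta g)_t=g(t,\Phi_t(x))-g(t,\Phi_t(y))$. Subtracting \eqref{key} at $y$
from \eqref{key} at $x$, we see that $Z=J(x)-J(y)$ satisfies \eqref{linear}
with
\[
\Gamma_t=(\delta Q)_0-(\delta Q)_t\,J_t(y)
+\sum_{k=0}^3\int_0^t(\delta A_k)_s\,J_s(y)\,dW^k_s .
\]
By \eqref{coeff}, $|\delta Q|$ and $|\delta A_k|$ are at most
$C|\Phi(x)-\Phi(y)|^\beta$. Using \eqref{gronwall}, the
Burkholder--Davis--Gundy and H\"older inequalities, and \eqref{moments}, we
obtain
\[
\|J(x)-J(y)\|_{*p}
\le C_p\,\|\Phi(x)-\Phi(y)\|_{*2p}^\beta\,\|J(y)\|_{*2p}
\le C_p|x-y|^\beta .
\]
Kolmogorov's criterion \cite[Theorem I.2.1]{RY} states that a continuous random
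field $\xi$ on $\R^3$, with values in a separable Banach space and with
$E\|\xi(x)-\xi(y)\|^p\le L|x-y|^{\beta p}$, satisfies
$E[\xi]_{\gamma,R}^p\le C(p,\beta,\gamma,R)L$ for $0<\gamma<\beta-3/p$. We
apply it to $\xi(x)=J(x)\in C([0,T];\R^{3\times3})$, with $\gamma=\beta/2$ and
$p>6/\beta$. Together with \eqref{moments} at $x=0$, this proves the claim.
\end{proof}

\subsection{Bounded H\"older velocity fields}

The hypothesis and the notion of solution are those of \cite{FMN}.

\begin{condition}\label{cond}
$\bv\in C([0,T];C_b^\alpha(\R^3;\R^3))$ with $\alpha\in(0,1)$, and
$\dive\bv_t=0$ for all $t$.
\end{condition}

By a \emph{continuous adapted field} we mean a random field $\bB$ with almost
all paths in $C([0,T]\times\R^3;\R^3)$, such that
$\langle\bB_t,\varphi\rangle$ is $\mathcal F_t$-measurable for every $t$ and
every test function $\varphi$. By continuity, it is equivalent to ask that each
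$\bB(t,x)$ be $\mathcal F_t$-measurable.

\begin{definition}\label{def:weak}
A continuous weak solution of \eqref{spde} is a continuous adapted field $\bB$
such that almost surely $\dive\bB_t=0$ for all $t$, and such that for each
$\varphi\in C_c^\infty(\R^3;\R^3)$, almost surely for all $t$,
\begin{equation}
\begin{split}
\langle\bB_t,\varphi\rangle=\langle\bB_0,\varphi\rangle
&+\int_0^t\langle(D\varphi)^A\bv_s,\bB_s\rangle\,ds\\
&+\sigma\sum_{k=1}^3\int_0^t\langle\bB_s,\partial_k\varphi\rangle\,dW^k_s
+\frac{\sigma^2}{2}\int_0^t\langle\bB_s,\Delta\varphi\rangle\,ds .
\end{split}
\label{weak}
\end{equation}
\end{definition}

The next statement contains Theorem \ref{thm:main}(ii). It puts no restriction
on the growth of $\bB_0$.

\begin{theorem}\label{thm:stoch}
Let $\sigma\neq0$, assume Condition \ref{cond}, and let
$\bB_0\in C(\R^3;\R^3)$ be divergence-free. Up to indistinguishability,
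\eqref{spde} has exactly one continuous weak solution with initial value
$\bB_0$. It is given by
\begin{equation}
\bB(t,\Phi_t(x))=D\Phi_t(x)\,\bB_0(x),
\label{repr}
\end{equation}
where $\Phi$ is an adapted family of volume-preserving $C^1$ diffeomorphisms
solving \eqref{sde}.
\end{theorem}

Two lemmas reduce the theorem to Proposition \ref{prop:cauchy}. The first
provides the flow, and the second removes the stochastic integral.

\begin{lemma}\label{lem:flow}
Under Condition \ref{cond}, the field $\bb(t,x)=\bv(t,x+\sigma\bW_t)$ has
almost surely an incompressible $C^1$ flow $Y$ on $\R^3$. Moreover, $Y_t(x)$ is
$\mathcal F_t$-measurable for all $(t,x)$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (compactness). Let $M=\|\bv\|_\alpha$ and $\gamma=\alpha/4$.
Mollifying in space gives regular divergence-free fields $\bv^n$ with
$\|\bv^n\|_\alpha\le M$ and $\|\bv^n-\bv\|_0\to0$. Let $\bb^n$ and $Y^n$
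correspond to $\bv^n$ as in \eqref{ode}, and set
\[
N_n=\sum_{R=1}^\infty2^{-R}C_R^{-1}\|DY^n\|_{\gamma,R}.
\]
Proposition \ref{prop:estimate} gives $EN_n\le1$. By Fatou's lemma, the event
$\Omega_0=\{\liminf_nN_n<\infty\}$ has probability one.

Fix $\omega\in\Omega_0$ and a subsequence along which $N_n(\omega)$ is bounded.
Along it, the maps $Y^n$ are $M$-Lipschitz in $t$ and locally equi-Lipschitz in
$x$. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally
uniformly on $[0,T]\times\R^3$ to a map $Y$. Comparing a derivative with a
difference quotient gives
\[
\|Dg\|_{0,R}\le2h^{-1}\|g\|_{0,R+1}+h^\gamma[Dg]_{\gamma,R+1},\qquad0<h\le1 .
\]
Taking $g=Y^n-Y^m$, we see that $DY^n$ also converges locally uniformly along
this subsequence. So does $\partial_tY^n=\bb^n(t,Y^n)$. Hence $Y$ is $C^1$ in
$(t,x)$, solves \eqref{ode}, and satisfies $\det DY=1$.

\textbf{Step 2} (invertibility). Since $|Y_t(x)-x|\le MT$, the maps $Y_t$ and
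$\Theta(t,x)=(t,Y_t(x))$ are proper. Hadamard's theorem states that a proper
$C^1$ map of $\R^3$ into itself with nowhere vanishing Jacobian is a
diffeomorphism (it is a covering of a simply connected space). So each $Y_t$ is
bijective. Then $\Theta$ is a proper continuous bijection of
$[0,T]\times\R^3$, hence a homeomorphism.

\textbf{Step 3} (adaptedness). The subsequence depended on $\omega$. We show
that the whole sequence converges. Fix $\omega\in\Omega_0$ and $x$. The curves
$t\mapsto Y^n_t(x)$ are relatively compact in $C([0,T];\R^3)$, and each limit
point $y$ satisfies $\dot y=\bb(t,y)$, $y(0)=x$. The curve
$z(t)=Y_t^{-1}(y(t))$ is continuous on $[0,T]$ and $C^1$ on $(0,T)$.
Differentiating $y(t)=Y_t(z(t))$ gives $DY_t(z)\dot z=0$. Thus $z\equiv x$ and
$y(t)=Y_t(x)$. It follows that $Y_t(x)=\lim_nY^n_t(x)$ on $\Omega_0$, and this
limit is $\mathcal F_t$-measurable.
\end{proof}

For a continuous adapted field $\bB$ and $a\in\R$, put
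$\bB^a(t,x)=\bB(t,x+a\bW_t)$. This is again a continuous adapted field. Given
$\kappa\in\R$ and a continuous adapted field $\bw$, let
$\mathcal E(\bw,\kappa)$ denote equation \eqref{weak} with $(\bw,\kappa)$ in
place of $(\bv,\sigma)$. The next lemma is a special case of the
It\^o--Wentzell formula for distributions \cite{Kr}; we include a direct proof.

\begin{lemma}\label{lem:shift}
If a continuous adapted field $\bB$ satisfies $\mathcal E(\bw,\kappa)$, then
$\bB^a$ satisfies $\mathcal E(\bw^a,\kappa-a)$.
\end{lemma}

\begin{proof}
Let $L_k=\kappa\,\partial_{x_k}+\partial_{y_k}$. We claim that, for
$\psi=\psi(x,y)\in C_c^\infty(\R^3\times\R^3;\R^3)$,
\[
d\langle\bB_t,\psi\rangle=\langle(D_x\psi)^A\bw_t,\bB_t\rangle\,dt
+\sum_{k=1}^3\langle\bB_t,L_k\psi\rangle\,dW^k_t
+\frac12\sum_{k=1}^3\langle\bB_t,L_k^2\psi\rangle\,dt,
\]
where $\psi$ and its derivatives are evaluated at $y=\bW_t$. For
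$\psi=\varphi(x)\chi(y)$ this is It\^o's product rule for
$\langle\bB_t,\varphi\rangle\chi(\bW_t)$. A general $\psi$ is a $C^2$ limit of
finite sums of such products, supported in a fixed compact set: truncate its
Fourier series on a large cube and multiply by cutoffs in $x$ and in $y$. The
paths of $\bB$ and $\bw$ are bounded on compact sets, so almost surely all the
integrands converge uniformly in $t$. The integrals therefore converge in
probability, and the claim follows.

Now take $\psi=\varphi(x-ay)\chi(y)$, with $\chi=1$ on $\{|y|\le R\}$. For
$|y|<R$ we have
\[
L_k\psi=(\kappa-a)(\partial_k\varphi)(x-ay),\qquad
L_k^2\psi=(\kappa-a)^2(\partial_k^2\varphi)(x-ay).
\]
After the substitution $x\mapsto x+a\bW_t$, the claim becomes
$\mathcal E(\bw^a,\kappa-a)$ for $\bB^a$, up to the first time at which
$|\bW|=R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stoch}]
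Let $Y$ be given by Lemma \ref{lem:flow} and put $\Phi_t=Y_t+\sigma\bW_t$. Let
$\bB$ be a continuous adapted field with initial value $\bB_0$, and put
$\bH=\bB^\sigma$. Note that $\bb=\bv^\sigma$.

By Lemma \ref{lem:shift}, used with $a=\sigma$ and with $a=-\sigma$, the field
$\bB$ satisfies $\mathcal E(\bv,\sigma)$ if and only if $\bH$ satisfies
$\mathcal E(\bb,0)$. The latter equation is \eqref{detweak}. Its exceptional
set can be chosen independently of $\varphi$, because the test functions
supported in a given ball form a separable space in the $C^1$ norm. Also,
$\dive\bB_t=0$ if and only if $\dive\bH_t=0$. Therefore $\bB$ is a continuous
weak solution if and only if $\bH$ is almost surely advected by $\bb$. By
Proposition \ref{prop:cauchy}, this holds if and only if, almost surely,
\[
\bH(t,Y_t(x))=DY_t(x)\,\bB_0(x)\qquad\text{for all }(t,x),
\]
which is \eqref{repr}.

It remains to check that this formula does define a continuous adapted field
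$\bH$, and hence a continuous adapted field $\bB=\bH^{-\sigma}$. It is
continuous because $DY$, $\bB_0$ and $\Theta^{-1}$ are. It is adapted because
\[
\langle\bH_t,\varphi\rangle=\int_{\R^3}DY_t(x)\bB_0(x)\cdot\varphi(Y_t(x))\,dx
\]
is $\mathcal F_t$-measurable by Lemma \ref{lem:flow}.
\end{proof}

\begin{remark}
The event $\Omega_0$ does not depend on $\bB_0$. For every $\omega\in\Omega_0$
and every continuous divergence-free initial value, exactly one continuous
field is advected by $\bb(\omega)$. In the moving frame, uniqueness thus holds
path by path, without any adaptedness assumption.
\end{remark}

\end{document}
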